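\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{enumitem}

\title{Counting smaller elements in the $m$-Cambrian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\ex}{ex}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\begin{abstract}
Ch\^atel and Pons attached to each binary tree a recursively defined polynomial that counts the smaller trees in the Tamari order. We extend their theorem to the $m$-Cambrian lattices of linear type $A$, for every $m$, with weights recording longest chains and Kreweras complements. By summing the new polynomials, we prove the conjecture of Stump, Thomas and Williams that these lattices have as many intervals as the $m$-Tamari lattices. The equality holds for the joint distribution of five statistics. This also gives their refined conjecture, together with a $q$-analogue.
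\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice orders the binary trees of a given size by rotation \cite{HT}. Chapoton counted its intervals by solving a functional equation \cite{Chap}. Ch\^atel and Pons \cite{CP1} then found what this equation says about a single tree. Set $\B_\emptyset=1$ and, for a tree $T$ with left and right subtrees $L$ and $R$,
\begin{equation}\label{eq:CP}
\B_T(x)=x\,\B_L(x)\,\frac{x\B_R(x)-\B_R(1)}{x-1}.
\end{equation}
Their theorem is that $\B_T$ counts the trees $T'\le T$ by the number of nodes on the left border.

The lattice has two well-known extensions to Fuss--Catalan objects. The first is the $m$-Tamari lattice of Bergeron and Pr\'eville-Ratelle \cite{BPR}. Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle \cite{BFP} proved that in size $n$ it has
\begin{equation}\label{eq:formula}
\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}
\end{equation}
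intervals, and \eqref{eq:CP} was extended to it in \cite{CP2}. The second is the $m$-Cambrian lattice of Stump, Thomas and Williams \cite{STW}, taken here for the linear Coxeter element of $\mathfrak S_n$. The two lattices are not isomorphic when $m>1$ and $n>2$. They were nevertheless conjectured to have the same number of intervals \cite[Conjecture 6.10.2]{STW}, even after a refinement by block sizes \cite[Conjecture 6.10.3]{STW}. Chenevi\`ere, Fang and Henriet \cite{Chen,CFH} gave a comparison criterion for the $m$-Cambrian order as a possible first step. To our knowledge, the conjectures have remained open and no analogue of \eqref{eq:CP} was known for this order. We provide the analogue and use it to prove the conjectures.

Let $S$ be a finite totally ordered set. Intervals such as $[i,j)$ are taken in $S$. For a noncrossing partition $\lambda$ of $S$, we write $\bar\lambda(i)$ for the largest point in the block of $i$. An \emph{$m$-chain} is a sequence $\pi=(\pi_1,\dots,\pi_m)$ of noncrossing partitions of $S$, each refining the previous one. By convention $\pi_0$ has a single block and $\pi_{m+1}$ consists of singletons. In the form given by \cite{CFH}, the \emph{$m$-Cambrian order} on $m$-chains is
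\begin{equation}\label{eq:order}
\pi\le\tau\iff \pi_k\text{ refines }\tau_{k-1}\text{ and }\bar\pi_k\le\bar\tau_k\text{ pointwise, for }1\le k\le m.
\end{equation}
We write $\dist(\pi,\tau)$ for the length of a longest chain from $\pi$ to $\tau$ in this order.

We work with noncommuting letters $x_s$, $s\in S$, over a commutative ring containing an element $q$. A \emph{form} is a linear form $\varphi$ on the polynomials in these letters, with $\varphi(1)=1$. It defines a linear operator
\[
\partial_\varphi(x_{j_1}\cdots x_{j_N})=\sum_{a=0}^{N}q^{N-a}\,\varphi(x_{j_1}\cdots x_{j_a})\;x_{j_{a+1}}\cdots x_{j_N}.
\]

\begin{Definition}\label{def:poly}
Let $\tau$ be an $m$-chain on $S$ and $\varphi$ a form. If $m=0$ or $S=\emptyset$, the \emph{Cambrian polynomial} $\B^\varphi_\tau$ is the product of all letters in increasing order. Otherwise, let $B$ be the block of $\tau_1$ containing the last point of $S$. For $b\in B$, the \emph{gap} $\Gamma_b$ is the set of points of $S\setminus B$ whose next point in $B$ is $b$. Define a linear map $\Phi$ on polynomials in the letters of $B$ by
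\begin{equation}\label{eq:Phi}
\Phi(1)=1,\qquad \Phi(x_bw)=G_b\,x_b\,\partial_\varphi\Phi(w),
\end{equation}
where $G_b=\B^\varphi_{\tau|\Gamma_b}$. With $\tau^B$ the $(m-1)$-chain $(\tau_2|B,\dots,\tau_m|B)$, set
\[
\B^\varphi_\tau=\Phi\bigl(\B^{\varphi\circ\Phi}_{\tau^B}\bigr).
\]
\end{Definition}

A \emph{pair} of $\lambda$ is a couple $a<b$ of points in the same block, and an \emph{arc} is a pair that is consecutive in its block. A point $j$ is a \emph{head} if no pair satisfies $a<j\le b$. Let $\hd(\lambda)$ be the number of heads and $r(\lambda)$ the increasing product of their letters. The \emph{face word} of an arc $(a,b)$ is $r(\lambda|(a,b])$. Every letter occurs exactly once among $r(\lambda)$ and the face words: these words are the blocks of the Kreweras complement of $\lambda$ \cite{Kre}. We put
\[
\wt_\varphi(\lambda)=r(\lambda)\prod_{\text{arcs }(a,b)}\varphi\bigl(r(\lambda|(a,b])\bigr).
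\]

\begin{Theorem}\label{thm:smaller}
For every $m\ge0$, every $m$-chain $\tau$ and every form $\varphi$,
\[
\B^\varphi_\tau=\sum_{\pi\le\tau}q^{\dist(\pi,\tau)}\,\wt_\varphi(\pi_1).
\]
In particular, take $q=1$ and $\varphi=1$ on all words, and send every letter to $x$ in the result. Then $\B^\varphi_\tau$ counts the elements $\pi\le\tau$ by the number of heads of $\pi_1$.
\end{Theorem}

A $1$-chain $(\lambda)$ is a binary search tree in which $\bar\lambda(i)$ is the last node of the subtree rooted at $i$. The order \eqref{eq:order} is then the Tamari order, the heads form the left border and $B$ is the right border. Definition~\ref{def:poly} reads $\B_T=\B_L\,x_b\,\partial_\varphi\B_R$, with $b$ the root, and the specialization above turns it into \eqref{eq:CP}. So the theorem of \cite{CP1} is a specialization of the case $m=1$.

The $m$-Tamari lattice of size $n$ is the Tamari order on \emph{$m$-Dyck paths} \cite[Proposition 4]{BFP}. These are the Dyck paths with $mn$ up steps in which the $i$-th up step is followed by an up step whenever $m\nmid i$. The \emph{rises} of such a path $P$ are the lengths of its maximal runs of up steps, divided by $m$. Let $c_0(P)$ be the number of prime factors of $P$. For $1\le i\le mn$, let $c_i(P)$ be the number of prime factors of the path lying strictly between the $i$-th up step and its matching down step, minus one if $m\nmid i$. These are contact statistics of the kind studied in \cite{Pons}.

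\begin{Theorem}\label{thm:equi}
For all $m,n\ge1$, the following five statistics have the same joint distribution on the intervals of the two lattices of size $n$.
\begin{center}
\begin{tabular}{l|l}
$m$-Cambrian interval $[\pi,\tau]$ & $m$-Tamari interval $[P,Q]$\\ \hline
length of a longest chain & length of a longest chain\\
number of heads of $\pi_1$ & $c_0(P)$\\
multiset of face word lengths of $\pi_1$ & multiset of nonzero $c_i(P)$, $i\ge1$\\
size of the block of $n$ in $\tau_m$ & first rise of $Q$\\
multiset of block sizes of $\tau_m$ & multiset of rises of $Q$
\end{tabular}
\end{center}
\end{Theorem}

The partition $\tau_m$ is the last component $\delta_m$ of the delta sequence of \cite{STW}, so the last line is the refinement conjectured there. With the enumerations of \cite{BFP} and \cite{BCP}, we obtain two closed formulas.

\begin{Corollary}
The number of intervals of the linear $m$-Cambrian lattice of $\mathfrak S_n$ is \eqref{eq:formula}. If $[\pi,\tau]$ is counted with weight $n!/\prod_{A\in\tau_m}|A|!$, the total is $(m+1)^n(mn+1)^{n-2}$.
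\end{Corollary}

Section~\ref{sec:def} relates \eqref{eq:order} to the original definition of the lattice and gives a formula for $\dist$. In Section~\ref{sec:poly}, we decompose the elements below a chain, prove Theorem~\ref{thm:smaller}, and deduce Theorem~\ref{thm:equi} from a commutation relation. Section~\ref{sec:final} treats greater elements and the cost of counting.

\section{Definitions and properties of $m$-Cambrian intervals}\label{sec:def}

\subsection{Inversions and free triples}

We write $i\sim j$ when $i$ and $j$ are in the same block. In a noncrossing partition $\lambda$,
\begin{equation}\label{eq:F1}
i\le j\le\bar\lambda(i)\ \Longrightarrow\ \bar\lambda(j)\le\bar\lambda(i).
\end{equation}
Applying this twice gives
\begin{equation}\label{eq:F2}
i\le j\le c,\quad i\sim c,\quad \bar\lambda(j)\ge c\ \Longrightarrow\ i\sim j.
\end{equation}
A pair $(a,b)$ \emph{leaves} $[i,j)$ if $i\le a<j\le b$. It \emph{enters} $[i,j)$ if $a<i\le b<j$.

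\begin{Definition}
Let $\pi$ be an $m$-chain. Among the triples $(i,j,k)$ with $i<j$ in $S$ and $1\le k\le m$,
\begin{itemize}
\item $\Inv(\pi)$ consists of those with $i\sim j$ in $\pi_{k-1}$ and $j\le\bar\pi_k(i)$;
\item $\Free(\pi)$ consists of those for which no pair of $\pi_k$ leaves $[i,j)$ and no pair of $\pi_{k+1}$ enters $[i,j)$.
\end{itemize}
We set $J(\pi,\tau)=\Free(\pi)\cap\Inv(\tau)$.
\end{Definition}

Relation \eqref{eq:order} can be restated as
\begin{equation}\label{eq:pairs}
\pi\le\tau\iff (a,b,k)\in\Inv(\tau)\text{ for all $k$ and all pairs $(a,b)$ of }\pi_k.
\end{equation}

\begin{Lemma}\label{lem:mono}
\begin{enumerate}[label=(\roman*)]
\item We have $\pi\le\tau$ if and only if $\Inv(\pi)\subseteq\Inv(\tau)$, and $\le$ is a partial order.
\item If $\pi\le\tau$, then $\Free(\tau)\subseteq\Free(\pi)$.
\item The sets $\Inv(\pi)$ and $\Free(\pi)$ are disjoint.
\end{enumerate}
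\end{Lemma}

\begin{proof}
(i) The inclusion implies $\pi\le\tau$ by \eqref{eq:pairs}. Conversely, let $\pi\le\tau$, let $(i,j,k)\in\Inv(\pi)$ and put $c=\bar\pi_k(i)$. Then $j\le c\le\bar\tau_k(i)$. Moreover $i\sim c$ in $\tau_{k-1}$ and $\bar\tau_{k-1}(j)\ge\bar\pi_{k-1}(j)\ge c$. So $i\sim j$ in $\tau_{k-1}$ by \eqref{eq:F2}. Antisymmetry holds because $\bar\lambda$ determines $\lambda$.

(ii) Let $(i,j,k)\in\Free(\tau)$. If a pair $(u,v)$ of $\pi_k$ left $[i,j)$, so would the pair $(u,\bar\tau_k(u))$ of $\tau_k$. Suppose that a pair $(u,v)$ of $\pi_{k+1}$ enters $[i,j)$, and put $u'=\bar\tau_{k+1}(u)\ge v$. The pair $(u,u')$ of $\tau_{k+1}$ does not enter $[i,j)$, so $u'\ge j$. But $v\sim u\sim u'$ in $\tau_k$, so $(v,u')$ is a pair of $\tau_k$ leaving $[i,j)$, a contradiction.

(iii) If $(i,j,k)\in\Inv(\pi)$, the pair $(i,\bar\pi_k(i))$ leaves $[i,j)$.
\end{proof}

\subsection{Rotations}

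The criterion \eqref{eq:order} is stated in \cite{CFH} for all Coxeter groups, with a sketch of proof. We give a direct proof in our case, because the same argument computes $\dist$. We start from the definition of \cite{STW}, as recalled in \cite[Sections 2.2 and 3]{CFH}.

Let $S=\{1,\dots,n\}$. A \emph{coloured transposition} is a triple $(i,j,k)$ with $i<j$ and colour $0\le k\le m$. These are ordered lexicographically by $(k,i,j)$. An \emph{$m$-factorization} is an increasing sequence of $n-1$ of them, called its \emph{factors}, whose product is the cycle $(1\,2\cdots n)$. View noncrossing partitions as permutations with increasing cycles, and let $\pi_k$ be the product of the factors of colour at least $k$. This is a bijection from $m$-factorizations to $m$-chains. The factors of colour at least $k$ form a forest whose components are the blocks of $\pi_k$.

The \emph{rotation} at a factor $(a,b,k)$ with $k<m$ replaces it by $(a,b,k+1)$. Each factor lying between these two triples is conjugated by $(a\,b)$ and receives the colour that keeps it between them. The result is again an $m$-factorization. The lattice of \cite{STW} is the order generated by the rotations.

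The factors of colour $k$ form the increasing reduced word of the noncrossing permutation $\delta=\pi_k\pi_{k+1}^{-1}$. They are therefore the transpositions $(a\ \delta(a))$ with $a<\delta(a)$. In other words, $(a,b,k)$ is a factor exactly when
\begin{equation}\label{eq:factor}
\begin{gathered}
a\text{ is the minimum of its block in }\pi_{k+1},\text{ and}\\
b\text{ is the successor of }\bar\pi_{k+1}(a)\text{ in its block of }\pi_k.
\end{gathered}
\end{equation}

\begin{Lemma}\label{lem:rot}
Let $\pi'$ be the rotation of $\pi$ at a factor $(a,b,l-1)$. Put $c=\bar\pi_{l+1}(a)$, and let $C$ be the set of points $u\le c$ in the block of $a$ in $\pi_l$. Then $\pi'_k=\pi_k$ for $k\ne l$, and $\pi'_l$ is obtained from $\pi_l$ by moving $C$ to the block of $b$. In particular $\pi<\pi'$.
\end{Lemma}

\begin{proof}
Only factors of colours $l-1$ and $l$ change, so only $\pi_l$ changes. By \eqref{eq:factor}, the factors between $(a,b,l-1)$ and $(a,b,l)$ that involve $a$ or $b$ are of three kinds, each occurring at most once.
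\begin{itemize}
\item A factor $(b,b',l-1)$ becomes $(a,b',l-1)$.
\item A factor $(b',b,l)$ with $b'<a$ becomes $(b',a,l)$.
\item A factor $(a,a',l)$ becomes $(a',b,l-1)$. It exists exactly when $C$ is not the whole block of $a$, and then $a'$ is the successor of $c$ in this block.
\end{itemize}
So the components of the forest of colours $\ge l$ change as if we added the edge $ab$ and deleted the edge $aa'$. No other edge of the forest joins $C$ to the rest of its block. Indeed, $[a,c]$ is a union of blocks of $\pi_{l+1}$, and a factor $(i,j,l)$ with $i\in C\setminus\{a\}$ has $\bar\pi_{l+1}(i)<c$, hence $j\le c$. This gives the description of $\pi'_l$. The function $\bar\pi_l$ increases on $C$ and is unchanged elsewhere, so $\pi<\pi'$ by \eqref{eq:order}.
\end{proof}

\subsection{Longest chains}

The next lemma uses the greedy step of \cite{CFH}.

\begin{Lemma}\label{lem:greedy}
If $\pi<\tau$, there are a rotation $\pi'$ of $\pi$ and a triple $\alpha\in J(\pi,\tau)$ such that $\pi'\le\tau$ and $J(\pi,\tau)\setminus\{\alpha\}\subseteq J(\pi',\tau)$.
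\end{Lemma}

\begin{proof}
Let $l$ be minimal with $\pi_l\ne\tau_l$, let $a$ be minimal with $\bar\pi_l(a)<\bar\tau_l(a)$, and put $e=\bar\pi_l(a)$. By \eqref{eq:F1}, a smaller point in the block of $a$ in $\pi_l$ would satisfy the same inequality. So $a$ is the minimum of this block. The points $e<\bar\tau_l(a)$ lie in one block of $\pi_{l-1}=\tau_{l-1}$, so $e$ has a successor $b\le\bar\tau_l(a)$ there. Thus $(a,b,l-1)$ is a factor of $\pi$, and $\alpha=(a,b,l)$ is in $\Inv(\tau)$. It is in $\Free(\pi)$ because $[a,b)$ is a union of blocks of $\pi_l$. Let $\pi'$, $c$ and $C$ be as in Lemma~\ref{lem:rot}.

The partition $\pi'_l$ refines $\pi_{l-1}=\tau_{l-1}$. Let $u\in C$. We have $a\sim c$ in $\tau_l$ and $\bar\tau_l(u)\ge e\ge c$, so $u\sim a$ in $\tau_l$ by \eqref{eq:F2}. Then \eqref{eq:F1} gives
\[
\bar\tau_l(u)=\bar\tau_l(a)\ge\bar\tau_l(b)\ge\bar\pi_l(b)=\bar\pi'_l(u).
\]
Hence $\pi'\le\tau$.

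Now let $(i,j,k)\in J(\pi,\tau)$ with $(i,j,k)\notin\Free(\pi')$. We show that it equals $\alpha$. It lies in $\Inv(\tau)\setminus\Inv(\pi)$, so $k\ge l$. Since only $\pi_l$ has changed, $k=l$ and a new pair $(u,v)$ of $\pi'_l$ leaves $[i,j)$. From $\bar\pi_l(i)<j\le\bar\tau_l(i)$ we get $i\ge a$. The block of $b$ in $\pi_l$ avoids $[a,b)$, so $u\in C$ and $v$ is in that block.

No pair of $\pi_l$ leaves $[i,j)$, so $e<j$. If $a<i$, the pair $(a,c)$ of $\pi_{l+1}$ would enter $[i,j)$. Hence $i=a$. Next, $j\sim a$ in $\pi_{l-1}$ and $j>e$, so $j\ge b$. If $j>b$, the pair $(b,v)$ of $\pi_l$ would leave $[i,j)$. Hence $j=b$.
\end{proof}

\begin{Proposition}\label{prop:dist}
The order \eqref{eq:order} is the order generated by the rotations. If $\pi\le\tau$, then $\dist(\pi,\tau)=|J(\pi,\tau)|$.
\end{Proposition}

\begin{proof}
Rotations go up by Lemma~\ref{lem:rot}. Iterating Lemma~\ref{lem:greedy} leads from $\pi$ to $\tau$ by rotations, and takes at least $|J(\pi,\tau)|$ steps since $J(\tau,\tau)=\emptyset$. Conversely, consider a chain $\pi=\sigma^0<\dots<\sigma^r=\tau$. The sets $J(\sigma^{s-1},\sigma^s)$ are nonempty by Lemma~\ref{lem:greedy}. They are pairwise disjoint subsets of $J(\pi,\tau)$ by Lemma~\ref{lem:mono}. So $r\le|J(\pi,\tau)|$.
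\end{proof}

For $m=1$, the set $J(\pi,\tau)$ plays the role of the Tamari inversions of \cite{Pons}.

\section{Cambrian polynomials}\label{sec:poly}

\subsection{Composition of noncrossing partitions}

Let $B\subseteq S$ contain the last point of $S$, and define its gaps $\Gamma_b$ as in Definition~\ref{def:poly}. We also allow $B=S=\emptyset$.

\begin{Definition}\label{def:comp}
Let $\rho$ be a noncrossing partition of $B$ and, for $b\in B$, let $\lambda_b$ be a noncrossing partition of $\Gamma_b$. A \emph{composition} of these data is a noncrossing partition $\lambda$ of $S$ such that
\begin{enumerate}[label=(\roman*)]
\item $\lambda|\Gamma_b=\lambda_b$ for all $b$;
\item $\rho$ refines $\lambda|B$;
\item $\bar\lambda(i)\in\Gamma_b$ whenever $i\in\Gamma_b$.
\end{enumerate}
For $i\in B$, let $i^*$ be the smallest $v\ge i$ for which $\rho$ has a pair $(a,v)$ with $a<i$. If there is none, let $i^*$ be the last point of $S$. The \emph{excess} of $\lambda$ is
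\[
\ex(\lambda)=\sum_{i\in B}\bigl(\hd(\lambda|[i,i^*])-1\bigr).
\]
\end{Definition}

\begin{Proposition}\label{prop:comp}
Define $\Phi$ by \eqref{eq:Phi} with $G_b=\wt_\varphi(\lambda_b)$. Then, summing over all compositions,
\[
\sum_\lambda q^{\ex(\lambda)}\wt_\varphi(\lambda)=\Phi\bigl(\wt_{\varphi\circ\Phi}(\rho)\bigr).
\]
\end{Proposition}

\begin{proof}
We use induction on $|B|$. Both sides are $1$ when $B$ is empty. Otherwise let $b=b_0<\dots<b_s$ be the block of $\rho$ containing the first point of $B$. Put $I_u=(b_{u-1},b_u]$ for $1\le u\le s$, and let $I_\infty$ be the set of points after $b_s$. On each of these intervals, a composition restricts to a composition of the restricted data. By (iii), $\Gamma_b$ is a union of blocks.

Conversely, choose a composition $\mu_u$ on each $I_u$, including $u=\infty$. Let $j_1<\dots<j_N$ be the heads of $\mu_\infty$. For $u\le s$, the block of $b_u$ in $\mu_u$ lies in $B$ by (iii). Condition (ii) forces us to merge these $s$ blocks with $b$. The other blocks of $\mu_1,\dots,\mu_s$ cannot be merged with anything without creating a crossing. The merged block may then be joined to one block of $\mu_\infty$, which must be the block of a head $j_a$. We write $a=0$ if it is not joined. Each of the choices $a=0,\dots,N$ gives a composition $\lambda$.

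The arcs of $\lambda$ are those of $\lambda_b$ and of the $\mu_u$, together with the following ones.
\begin{itemize}
\item For $1\le u\le s$, there is an arc from $b_{u-1}$ to the last head of $\mu_u$. Its face word is $r(\mu_u)$.
\item If $a\ge1$, there is an arc $(b_s,j_a)$. Its face word is $x_{j_1}\cdots x_{j_a}$.
\end{itemize}
Moreover $r(\lambda)=r(\lambda_b)\,x_b\,x_{j_{a+1}}\cdots x_{j_N}$. The point $b$ contributes $N-a$ to the excess. For $i\in B\cap I_u$, the point $i^*$ is the same whether it is computed in $S$ or in $I_u$. So $\ex(\lambda)=N-a+\sum_u\ex(\mu_u)$.

Let $\Sigma_u$ be the left-hand side of the proposition for $I_u$. We have shown that
\[
\sum_\lambda q^{\ex(\lambda)}\wt_\varphi(\lambda)=G_b\,x_b\,\partial_\varphi(\Sigma_\infty)\prod_{u=1}^s\varphi(\Sigma_u).
\]
Put $\psi=\varphi\circ\Phi$. Listing the arcs of $\rho$ in the same way gives
\[
\wt_\psi(\rho)=x_b\,\wt_\psi(\rho|I_\infty)\prod_{u=1}^s\psi\bigl(\wt_\psi(\rho|I_u)\bigr).
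\]
By induction $\Sigma_u=\Phi(\wt_\psi(\rho|I_u))$. So $\Phi$ maps the second display to the first.
\end{proof}

\subsection{Main result}

Let $m\ge1$, let $\tau$ be an $m$-chain on $S\neq\emptyset$, and let $B$ be as in Definition~\ref{def:poly}. Each gap is a union of blocks of $\tau_1$. For $\pi\le\tau$ we write $\pi^B=(\pi_2|B,\dots,\pi_m|B)$.

\begin{Proposition}\label{prop:dec}
Choosing $\pi\le\tau$ amounts to choosing $\pi^B\le\tau^B$, chains $\pi|\Gamma_b\le\tau|\Gamma_b$ for $b\in B$, and a composition $\pi_1$ of $\rho=\pi_2|B$ and the $\lambda_b=\pi_1|\Gamma_b$. Moreover
\[
\dist(\pi,\tau)=\dist(\pi^B,\tau^B)+\sum_{b\in B}\dist(\pi|\Gamma_b,\tau|\Gamma_b)+\ex(\pi_1).
\]
\end{Proposition}

\begin{proof}
For $k\ge2$, the partition $\pi_k$ must refine $\tau_1$. It is thus the union of its restrictions to $B$ and to the gaps, and any such union is noncrossing. The conditions \eqref{eq:order} for $k\ge2$ split accordingly. That $\pi_2$ refines $\pi_1$ is ensured by (i) and (ii) of Definition~\ref{def:comp}. The inequality $\bar\pi_1\le\bar\tau_1$ is automatic on $B$. On $\Gamma_b$ it is equivalent to (iii) together with the same inequality for the restrictions. This proves the first assertion.

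For the second, we use Proposition~\ref{prop:dist} and sort the triples $(i,j,k)$ of $\Inv(\tau)$ into three classes.

\emph{Case $i\in\Gamma_b$.} Then $j\in\Gamma_b$. A pair of $\pi_k$ that leaves $[i,j)$ starts in $\Gamma_b$, so it ends there. A pair of $\pi_{k+1}$ that enters $[i,j)$ ends in $\Gamma_b$, so it starts there, as $\pi_{k+1}$ refines $\tau_1$. The free triples of this class therefore form $J(\pi|\Gamma_b,\tau|\Gamma_b)$.

\emph{Case $i\in B$, $k\ge2$.} Then $j\in B$, and each gap is inside or outside $[i,j)$. So the pairs of $\pi_k$ and $\pi_{k+1}$ that leave or enter $[i,j)$ lie in $B$. After lowering $k$ by one, the free triples of this class form $J(\pi^B,\tau^B)$.

\emph{Case $i\in B$, $k=1$.} Every $j>i$ occurs. No pair of $\pi_2$ enters $[i,j)$ if and only if $j\le i^*$, which we now assume. Suppose that a pair $(u,v)$ of $\pi_1$ leaves $[i,j)$, with $v>i^*$. Then $\rho$ has a pair $(a,i^*)$ with $a<u<i^*<v$. So $(u,i^*)$ is also a pair of $\pi_1$, and it leaves $[i,j)$. Hence the triple is free exactly when $j$ is a head of $\pi_1|[i,i^*]$ other than $i$. This class contributes $\ex(\pi_1)$.
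\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smaller}]
We use induction on $m$, then on $|S|$, for all forms at once. The cases $m=0$ and $S=\emptyset$ hold by definition. Otherwise, split the sum over $\pi\le\tau$ by Proposition~\ref{prop:dec}, and sum over $\pi_1$ by Proposition~\ref{prop:comp}.

Each letter of $B$ occurs exactly once among $r(\rho)$ and the face words of $\rho$. For fixed $\rho$, the expression $\Phi(\wt_{\varphi\circ\Phi}(\rho))$ is therefore linear in each $G_b$. By induction, summing over the chains $\pi|\Gamma_b$ replaces $G_b$ by $\B^\varphi_{\tau|\Gamma_b}$. With $\Phi$ now as in Definition~\ref{def:poly}, the sum has become
\[
\sum_{\pi^B\le\tau^B}q^{\dist(\pi^B,\tau^B)}\,\Phi\bigl(\wt_{\varphi\circ\Phi}(\pi_2|B)\bigr).
\]
This is $\Phi(\B^{\varphi\circ\Phi}_{\tau^B})$, by induction on $m$.
\end{proof}

As an example, take $m=2$, $\tau_1=\{123\}$, $\tau_2=\{13,2\}$ and $\varphi=1$ on all words. The gaps are empty. With $\psi=\varphi\circ\Phi$, we have $\psi(x_2)=1$ and $\psi(x_2x_3)=1+q$, so
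\[
\B^\psi_{\tau^B}=x_1\partial_\psi(x_2x_3)=q^2x_1x_2x_3+q\,x_1x_3+(1+q)x_1.
\]
Applying $\Phi$ and sending the letters to $x$ gives
\[
q^5x^3+(q^4+q^3+q^2)x^2+(q^3+q^2+2q+1)x.
\]
Thus there are nine elements $\pi\le\tau$.

\subsection{Commutation and enumeration}

Let $p_1,p_2,\dots$ and $h_1,h_2,\dots$ be indeterminates, with $p_0=h_0=1$. Let $F_m(x,y;p)$ be the generating function of $m$-Cambrian intervals of all sizes $n\ge0$, where $[\pi,\tau]$ has weight
\[
t^n\,q^{\dist(\pi,\tau)}\,x^{\hd(\pi_1)}\,y^{\ell}\prod_{w}p_{|w|}\prod_{A\in\tau_m}h_{|A|}.
\]
Here $w$ runs over the face words of $\pi_1$, and $\ell$ is the size of the block of $n$ in $\tau_m$. The empty interval has weight $1$. Our conventions give $F_0=\sum_{r\ge0}h_r(txy)^r$.

All series below are power series in $t$ with polynomial coefficients. All operators are $t$-adically continuous and linear over the series that do not involve $x$. Set
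\[
\varphi(x^r)=p_r,\qquad \partial x^r=\sum_{a=0}^rp_a(qx)^{r-a}.
\]
For a fixed $m\ge1$, set
\[
G=F_m(x,1;p),\qquad Wf=G\cdot\partial f,\qquad \Psi(x^r)=(xW)^r1,\qquad \tilde p_r=\varphi(\Psi(x^r)).
\]

\begin{Proposition}\label{prop:step}
We have $F_m(x,y;p)=\Psi\bigl(F_{m-1}(x,y;\tilde p)\bigr)$.
\end{Proposition}

\begin{proof}
The constant terms in $t$ agree. A nonempty $m$-chain $\tau$ is the same as an $(m-1)$-chain $\tau^B$ on some number $r\ge1$ of points, together with $r$ arbitrary $m$-chains filling the gaps. The block of $\tau_m$ containing the last point lies in $B$.

Apply Theorem~\ref{thm:smaller} with the form $w\mapsto p_{|w|}$, and send all letters to $x$. The intervals with top $\tau$ are then counted by the last display in the proof of that theorem. Fix $\tau^B$ and $\pi^B$, and sum over the chains in the gaps, with their weights in $t$ and $h$. By linearity in each $G_b$, every $G_b$ is replaced by $G$. So, for a word $w$ of length $s$, the value $\Phi(w)$ becomes $(xW)^s1=\Psi(x^s)$ and $\varphi(\Phi(w))$ becomes $\tilde p_s$. Summing over $\pi^B\le\tau^B$ gives the result.
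\end{proof}

The next lemma is the reason why the two lattices have the same number of intervals. We write $\tilde\partial$ for $\partial$ with $p$ replaced by $\tilde p$, and we put $\tilde G=F_{m-1}(x,1;\tilde p)$ and $\tilde Wf=\tilde G\cdot\tilde\partial f$.

\begin{Lemma}\label{lem:comm}
We have $\Psi\circ x=xW\circ\Psi$ and $\Psi\circ\tilde W=W\circ\Psi$.
\end{Lemma}

\begin{proof}
The first identity is the definition of $\Psi$. For the second, start from $\partial1=1$ and $\partial x^{r+1}=qx\,\partial x^r+p_{r+1}$. These give $W1=G$ and
\begin{equation}\label{eq:rankone}
W(xf)=qx\,Wf+\varphi(xf)\,G.
\end{equation}
In the same way, $\tilde W1=\tilde G$ and $\tilde Wx^{r+1}=qx\,\tilde Wx^r+\tilde p_{r+1}\tilde G$.

Proposition~\ref{prop:step} at $y=1$ says that $\Psi\tilde G=G$, so $\Psi\tilde W1=W\Psi1$. Suppose that $\Psi\tilde Wx^r=W\Psi x^r$. Apply \eqref{eq:rankone} to $f=W\Psi x^r$, for which $xf=\Psi x^{r+1}$. We get
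\[
W\Psi x^{r+1}=q\,xW\Psi\tilde Wx^r+\tilde p_{r+1}G
=\Psi\bigl(qx\,\tilde Wx^r+\tilde p_{r+1}\tilde G\bigr)=\Psi\tilde Wx^{r+1}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:eq}
For every $m\ge0$, the series $F=F_m$ satisfies
\begin{equation}\label{eq:main}
F(x,y)=\sum_{r\ge0}h_r(ty)^r\,(xW^m)^r1,\qquad\text{where } Wf=F(x,1)\cdot\partial f.
\end{equation}
\end{Proposition}

\begin{proof}
This is clear for $m=0$. Assume it for $m-1$ and substitute $\tilde p$ for $p$:
\[
F_{m-1}(x,y;\tilde p)=\sum_{r\ge0}h_r(ty)^r\,(x\tilde W^{m-1})^r1.
\]
Lemma~\ref{lem:comm} gives $\Psi\circ x\tilde W^{m-1}=xW^m\circ\Psi$, and $\Psi1=1$. It remains to apply $\Psi$ and use Proposition~\ref{prop:step}.
\end{proof}

Equation \eqref{eq:main} has a unique solution: at $y=1$ it determines the coefficients of $F(x,1)$ one after the other, and these determine $F(x,y)$. We now check that $m$-Tamari intervals satisfy it too. When all $p_i$ equal $1$, this is essentially known from \cite{BFP,BCP}. We use the decomposition underlying \cite{BFP,CP2} and keep track of all the weights.

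\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Encode a Dyck path by the partition $\lambda$ for which $\bar\lambda(i)$ is the rank of the last up step before the down step matching the $i$-th up step. Heads correspond to prime factors. By \cite[Propositions 4 and 5]{BFP}, the Tamari order is the order \eqref{eq:order} on $1$-chains, and the $m$-Dyck paths form an upper ideal in it. So longest chains can be computed in the Tamari lattice. Write $U$ and $D$ for up and down steps. From \eqref{eq:order} and Proposition~\ref{prop:dist} we read two rules.
\begin{enumerate}[label=(\alph*)]
\item The paths below a concatenation $Q'Q''$ are the $P'P''$ with $P'\le Q'$ and $P''\le Q''$, and the distances add.
\item The paths below $UQD$ are the $UP'DP''$, where $P'$ and $P''$ are Dyck paths with $P'P''\le Q$. The distance is $\dist(P'P'',Q)+c_0(P'')$, since the additional triples of $J$ are the $(1,j,1)$ with $j$ a head of $P''$.
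\end{enumerate}

For an $m$-Dyck path $Q$, let
\[
\mathcal T_Q=\sum_{P\le Q}q^{\dist(P,Q)}x^{c_0(P)}\prod_{i\ge1}p_{c_i(P)},
\]
the sum being over $m$-Dyck paths. A nonempty $Q$ factors uniquely as $U^mQ_0DQ_1D\cdots DQ_m$, where the $Q_i$ are $m$-Dyck paths. By (a) and (b), each Dyck path $P\le Q$ is obtained exactly once as follows. Choose paths $P_i\le Q_i$ and put $R_0=P_0$. For $i=1,\dots,m$, write $R_{i-1}=R'R''$ as a product of two Dyck paths and put $R_i=UR'DR''P_i$. Then $P=R_m$. It is an $m$-Dyck path if and only if all the $P_i$ are, and $R'$ is nonempty at every step $i\ge2$.

Call \emph{active} all prime factors of $R_0$, and all prime factors of $R_i$ but the first when $i\ge1$. If $R_{i-1}$ has $N$ active factors, the allowed choices at step $i$ put $a$ of them in $R'$, for $0\le a\le N$. The new up step has weight $p_a$, the distance gains $N-a$ from the cut, and $R_i$ has $N-a+c_0(P_i)$ active factors. With $x$ marking active factors, step $i$ is therefore the operator $f\mapsto\mathcal T_{Q_i}\cdot\partial f$. Finally the first factor of $P$ contributes one more $x$, so
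\[
\mathcal T_Q=x\,\mathcal T_{Q_m}\,\partial\bigl(\mathcal T_{Q_{m-1}}\,\partial(\cdots\mathcal T_{Q_1}\,\partial\,\mathcal T_{Q_0})\bigr).
\]

Let $F(x,y)$ be the sum of the $\mathcal T_Q$, weighted by $t$ for the size, by $y$ for the first rise and by $h_r$ for each rise $r$. The first rise of $Q$ exceeds that of $Q_0$ by one, the empty path having first rise $0$. The other rises of $Q$ are the other rises of $Q_0$ and all the rises of $Q_1,\dots,Q_m$. By induction on $r$, the paths with first rise $r$ contribute $h_r(ty)^r(xW^m)^r1$, where $Wf=F(x,1)\cdot\partial f$. So $F$ satisfies \eqref{eq:main}, and $F=F_m$.
\end{proof}

\section{Final comments}\label{sec:final}

\subsection{Greater elements}

Let $\lambda^\circ$ be the partition of the mirror image of the binary tree of $\lambda$. The blocks of $\lambda$ are the maximal right branches of the tree, while $r(\lambda)$ and the face words are its maximal left branches. So $\lambda^\circ$ is the Kreweras complement of $\lambda$, reflected by $i\mapsto n+1-i$. This involution reverses both the Tamari order and the refinement order. By \eqref{eq:order}, the map $\pi\mapsto\pi^\circ=(\pi_m^\circ,\dots,\pi_1^\circ)$ reverses the $m$-Cambrian order.

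Hence $\B^\varphi_{\pi^\circ}$ counts the elements greater than $\pi$, which extends the second half of the theorem of \cite{CP1}. The same map exchanges the heads and face words of $\pi_1$ with the blocks of $\tau_m$. Through Theorem~\ref{thm:equi}, self-duality thus gives a symmetry between the contacts and the rises of $m$-Tamari intervals. Such a symmetry was first proved by Pons \cite{Pons}, with an explicit involution.

\subsection{Counting in polynomial time}

The polynomial $\B^\varphi_\tau$ can have exponentially many terms. The bare number of smaller elements needs only $O(mn^3)$ arithmetic operations. Fix $\tau$ on $\{1,\dots,n\}$. Let $\varepsilon_k(i,j)$ be $1$ if $k=0$ or $(i,j,k)\in\Inv(\tau)$, and $0$ otherwise.

\begin{Proposition}
Set $Z_k(i,i)=1$ for $0\le k\le m+1$. For $i<j$, set $Z_{m+1}(i,j)=0$ and, for $0\le k\le m$,
\[
Z_k(i,j)=Z_{k+1}(i,j)+\varepsilon_k(i,j)\sum_{a=i}^{j-1}Z_{k+1}(i,a)\,Z_0(a+1,j).
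\]
Then $Z_0(1,n)$ is the number of elements $\pi\le\tau$.
\end{Proposition}

\begin{proof}
Call an $m$-chain $\pi$ on $[i,j]$ \emph{good} if $\varepsilon_l(u,v)=1$ for all $l$ and all pairs $(u,v)$ of $\pi_l$. By \eqref{eq:pairs}, it suffices to show that $Z_k(i,j)$ counts the good chains with $i\sim j$ in $\pi_k$.

Suppose that $k$ is the last index with $i\sim j$ in $\pi_k$, and put $a=\bar\pi_{k+1}(i)$. Such a chain amounts to a chain on $[i,a]$ with $i\sim a$ at index $k+1$, and an arbitrary chain on $[a+1,j]$. One recovers it by merging the blocks of $i$ and $j$ at the indices $l\le k$. If it is good, so are its two parts, and $\varepsilon_k(i,j)=1$.

Conversely, assume these three conditions, and let $(u,v)$ be a pair created by the merge at an index $1\le l\le k$. Then $u\sim i\sim j\sim v$ in $\tau_{l-1}$. Also $i\sim a$ in $\tau_l$ and $\bar\tau_l(u)\ge a$, so $u\sim i$ in $\tau_l$ by \eqref{eq:F2}. Hence $\bar\tau_l(u)\ge\bar\tau_k(i)\ge j\ge v$, and $\varepsilon_l(u,v)=1$.
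\end{proof}

\subsection{Bijections}

Theorem~\ref{thm:equi} does not hold top element by top element. For $m=2$ and $n=3$, the sizes of the twelve principal lower ideals are
\begin{align*}
&1,2,2,3,3,3,4,5,7,7,9,12&&\text{($m$-Cambrian)},\\
&1,2,2,3,3,3,5,5,6,7,9,12&&\text{($m$-Tamari)}.
\end{align*}
Both lists sum to $58$. Our proof goes through generating functions, and we do not give a direct bijection between the two families of intervals. Bijections on the $m$-Tamari side are the subject of the recent work \cite{BLM}. Other Coxeter elements and other Coxeter groups are not treated here.

\end{document}
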